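\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title[Quantum dimensions and the tensor category of $M(1)^+$]{Quantum dimensions and the tensor category of the $\Z_2$-orbifold of the Heisenberg vertex operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

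\begin{abstract}
In this paper, we give a short proof of a theorem of Adamovi\'c, Lin and Yang. It says that the grading-restricted $C_1$-cofinite modules for the Heisenberg orbifold $M(1)^+$ are the finite length modules with composition factors $M(1)^\pm$ and $M(1,\lambda)$, $\lambda\in\C^\times$, and that they form a rigid vertex and braided tensor category with explicit fusion rules.

A single relation shows that all Fock modules are $C_1$-cofinite. In the other direction, the quantum dimensions of the composition factors of a module $W$ add up to at most $\dim W/C_1(W)$. The irreducible modules have quantum dimensions $1$, $2$ and $\infty$, so this bounds the length and excludes the twisted modules at the same time. No information on extension groups or highest weight modules is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The tensor category of $M(1)^+$}
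The tensor product theory of Huang, Lepowsky and Zhang \cite{HLZ} applies to many vertex operator algebras that are not $C_2$-cofinite, provided one works with $C_1$-cofinite modules. These modules always form a braided monoidal category \cite{H}. To obtain an abelian category with duals one needs to control their submodules and contragredients, which is usually done by proving that they have finite length \cite{CY,CMOY}.

Let $M(1)^+$ be the fixed point subalgebra of the rank one Heisenberg vertex operator algebra $M(1)$ under the involution $\theta:\alpha\mapsto-\alpha$. Dong and Nagatomo \cite{DN1} found its irreducible modules. They are $M(1)^\pm$ and $M(1,\lambda)$, $\lambda\in\C^\times$, which are said to be of untwisted type, and two modules $M(1)(\theta)^\pm$ of twisted type. Write $\cC_1(M(1)^+)$ for the category of $C_1$-cofinite grading-restricted generalized $M(1)^+$-modules. The following is the main result of Adamovi\'c, Lin and Yang \cite[Theorems 1.1, 4.2, 4.3, 4.6 and 4.8]{ALY}.

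\begin{theorem}\label{main}
\leavevmode
\begin{itemize}
\item[(1)] A grading-restricted generalized $M(1)^+$-module is $C_1$-cofinite if and only if it has finite length and all its composition factors are of untwisted type. In particular, $M(1)^\pm$ and $M(1,\lambda)$ are $C_1$-cofinite, and $M(1)(\theta)^\pm$ are not.
\item[(2)] $\cC_1(M(1)^+)$ is a vertex and braided tensor category.
\item[(3)] For $\lambda,\mu\in\C^\times$, with $M(1,0)=M(1)^+\oplus M(1)^-$,
\begin{align*}
&M(1)^-\boxtimes M(1)^-\cong M(1)^+,\\
&M(1)^-\boxtimes M(1,\lambda)\cong M(1,\lambda),\\
&M(1,\lambda)\boxtimes M(1,\mu)\cong M(1,\lambda+\mu)\oplus M(1,\lambda-\mu).
\end{align*}
\item[(4)] $\cC_1(M(1)^+)$ is rigid.
\end{itemize}
\end{theorem}

Most of the work in \cite{ALY} goes into part (1). There, $C_1$-cofiniteness is first proved for $\lambda\in\frac1{\sqrt2}\Z$, using Virasoro fusion rules and a computation in a lattice vertex algebra. It is then extended to generic $\lambda$ by a rank argument, and to all $\lambda$ by means of the intertwining operators of \cite{Ab1}. Finite length is deduced from a classification of highest weight modules, which rests on Abe's analysis of zero modes of weight $4$ and $6$ fields \cite{Ab2}. The twisted modules need a separate calculation, together with Abe's computation of extension groups.

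\subsection{Strategy of the proof}
We replace all of these steps by two elementary ones.

First, realize $M(1,\lambda)$ as $\C[x_1,x_2,\dots]$. Modulo $C_1(M(1,\lambda))$, a factor $x_ax_b$ in a monomial can be traded for terms of lower degree. Doing this to $x_1^2x_n$ in the two possible ways shows that $x_{n+2}\in C_1(M(1,\lambda))$ for almost all $n$. The calculation is the same for every $\lambda\in\C$ (Theorem \ref{fock}).

Second, a $C_1$-cofinite module $W$ for a vertex operator algebra $V$ is, as a graded vector space, a quotient of $V\otimes W/C_1(W)$ (Lemma \ref{span}). Comparing characters as $q\to1$, we obtain the following bound (Theorem \ref{length} below).

\begin{theorem}\label{introbound}
Every $W$ in $\cC_1(M(1)^+)$ has finite length, and
\[
[W:M(1)^+]+[W:M(1)^-]+2\sum_{\lambda\in\C^\times/\pm1}[W:M(1,\lambda)]\le\dim W/C_1(W).
\]
Neither of $M(1)(\theta)^\pm$ is a composition factor of $W$.
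\end{theorem}

Part (2) then follows from the general existence criterion, as in \cite{ALY}. For part (3) we follow \cite{ALY} in using induction to $M(1)$. The same induction shows directly that the simple objects are rigid, so the theorem of Etingof and Penneys \cite{EP} used in \cite{ALY} is not needed.

The results we quote are the list of irreducible modules, standard facts on Fock modules, and three general theorems on vertex tensor categories. They are stated in Section \ref{prelim}, and all of them are also used in \cite{ALY}. The classification of highest weight modules \cite[Theorem 1.2]{ALY} is bypassed rather than reproved, and we do not revisit the applications to $L_{-1}(sp(2n))$.

\subsection{Related work}
The idea behind Theorem \ref{introbound} is due to Nahm \cite{N}. He observed, with a brief physical justification, that the quantum dimension of $W$ is at most $\dim W/C_1(W)$, and that finite quantum dimension should allow only finitely many irreducible constituents. The height in our proof of Lemma \ref{span} is his ``complexity''. That lemma can also be derived from Li's filtration \cite{Li}, \cite[Section 3.1]{Ar}, and a character estimate of a similar kind occurs in \cite{Zh}; we include a direct proof. Our contribution is to use Nahm's inequality, on the whole non-semisimple category, in place of the structure theory of highest weight modules. The relation used for Fock modules is a module analogue of the decoupling relations in vertex algebraic invariant theory \cite{Lin}.

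Recently McRae \cite{M2} proved that $\cC_1(V)$ is rigid for every simple self-contragredient $V$ for which it is closed under contragredients. This gives another way to deduce (4) from (1), which we do not use.

\section{Preliminaries}\label{prelim}

By a \emph{module} we mean a grading-restricted generalized module. Thus $W=\bigoplus_{h\in\C}W_{[h]}$ is the sum of its generalized $L(0)$-eigenspaces, each $W_{[h]}$ is finite dimensional, and $W_{[h-n]}=0$ for all sufficiently large integers $n$. On an irreducible module $L(0)$ is semisimple, because its nilpotent part is a module endomorphism. For a $V$-module $W$ put
\[
C_1(W)=\Span\{v_{-1}w\mid v\in V \text{ homogeneous},\ \wt v>0,\ w\in W\}.
\]
The modules with $\dim W/C_1(W)<\infty$ are called \emph{$C_1$-cofinite}, and they form the category $\cC_1(V)$. The \emph{character} of a graded space $W$ is
\[
\chi_W(q)=\sum_{h\in\C}\dim W_{[h]}\,q^{\operatorname{Re}h}\in[0,\infty],\qquad 0<q<1.
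\]
It is additive in short exact sequences.

\subsection{The orbifold $M(1)^+$ and its irreducible modules}
For $\lambda\in\C$, the Fock space $M(1,\lambda)=\C[x_1,x_2,\dots]$ carries the operators
\[
\alpha(-k)=x_k,\qquad \alpha(0)=\lambda,\qquad \alpha(k)=k\frac{\partial}{\partial x_k}\qquad(k\ge1).
\]
The constant polynomial $1$ has weight $\lambda^2/2$, and $x_k$ raises the weight by $k$. The space $M(1)=M(1,0)$ is the vertex operator algebra generated by $\alpha(z)=\sum_k\alpha(k)z^{-k-1}$, and each $M(1,\lambda)$ is an irreducible $M(1)$-module. The twisted Fock space is $M(1)(\theta)=\C[x_{1/2},x_{3/2},\dots]$. Here $1$ has weight $1/16$, and again $x_k$ raises the weight by $k$. On $M(1)$ and $M(1)(\theta)$ the involution $\theta$ changes the sign of every variable, and a superscript $\pm$ denotes its $\pm1$-eigenspace.

\begin{theorem}[{\cite[Theorem 4.5]{DN1}}]\label{DN}
Up to isomorphism, the irreducible $M(1)^+$-modules are
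\[
M(1)^\pm,\qquad M(1,\lambda)\cong M(1,-\lambda)\quad(\lambda\in\C^\times),\qquad M(1)(\theta)^\pm,
\]
and there are no further isomorphisms among them.
\end{theorem}

\subsection{Basics on vertex tensor categories}
The first general result gives the existence of the tensor structure.

\begin{theorem}[{\cite[Theorem 2.25]{CMOY}; cf.\ \cite{CY,H}}]\label{exist}
Let $V$ be a vertex operator algebra. If $\cC_1(V)$ is closed under contragredients, then it carries the vertex and braided tensor category structure of \cite{HLZ}.
\end{theorem}

In such a category $\boxtimes$ is right exact, and $W_1\boxtimes W_2$ is spanned by the coefficients of the canonical intertwining operator \cite[Part III]{HLZ}. We suppress associativity and unit isomorphisms. The second result concerns extensions.

\begin{theorem}[{\cite[Theorems 3.2, 3.4]{HKL}, \cite[Section 2, Theorem 3.65]{CKM}}]\label{ext}
Let $\cC$ be a vertex tensor category of $V$-modules, and let $A\supset V$ be a vertex operator algebra with the same conformal vector that is an object of $\cC$.
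\begin{itemize}
\item[(1)] The vertex operator makes $A$ a commutative associative algebra in $\cC$, and its modules in $\cC$ form a monoidal category $(\cC_A,\boxtimes_A)$.
\item[(2)] The local objects of $\cC_A$ are the modules for the vertex operator algebra $A$ that lie in $\cC$. They form a braided tensor category, in which $\boxtimes_A$ is the vertex algebraic tensor product.
\item[(3)] Induction $F=A\boxtimes-:\cC\to\cC_A$ is monoidal and is left adjoint to restriction. It is braided on the objects $X$ for which $F(X)$ is local.
\end{itemize}
\end{theorem}

The third result reduces rigidity to simple objects.

\begin{theorem}[{\cite[Theorem 4.4.1]{CMY}}]\label{simpletoall}
Let $V$ be self-contragredient, and let $\cC$ be a category of finite length $V$-modules that is closed under submodules, quotients and contragredients and has the braided tensor structure of \cite{HLZ}. If every simple object of $\cC$ is rigid, then $\cC$ is rigid.
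\end{theorem}

\section{$C_1$-cofinite modules for $M(1)^+$}\label{cofinite}

In this section we prove Theorem \ref{main}(1). We begin with the Fock modules, then bound the character of an arbitrary $C_1$-cofinite module, and finally compare this bound with the characters of the irreducible modules.

\subsection{$C_1$-cofiniteness of Fock modules}

\begin{theorem}\label{fock}
For every $\lambda\in\C$, the $M(1)^+$-module $M(1,\lambda)$ is $C_1$-cofinite. In particular, so are the direct summands $M(1)^\pm$ of $M(1,0)$.
\end{theorem}

\begin{proof}
Write $\equiv$ for congruence modulo $C_1(M(1,\lambda))$. For $a,b\ge1$ let $Q_{a,b}=(\alpha(-a)\alpha(-b)\vac)_{-1}$, so that $Q_{a,b}f\equiv0$ for every $f$. This operator is the constant term of the normally ordered product of $\partial^{(a-1)}\alpha(z)$ and $\partial^{(b-1)}\alpha(z)$, where $\partial^{(m)}=\partial_z^m/m!$. Hence
\begin{align*}
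Q_{a,b}&=\sum_{i+j=a+b}\binom{i-1}{a-1}\binom{j-1}{b-1}:\!\alpha(-i)\alpha(-j)\!:\\
&=x_ax_b+\sum_{k\ge0}c_{a,b}(k)\,x_{a+b+k}\,\alpha(k),
\end{align*}
where
\[
c_{a,b}(k)=\binom{-k-1}{a-1}\binom{a+b+k-1}{b-1}+\binom{-k-1}{b-1}\binom{a+b+k-1}{a-1}.
\]
The sum over $k$ raises the polynomial degree by at most one. So every monomial $x_ax_bf$ is congruent to a polynomial of lower degree, and $M(1,\lambda)/C_1(M(1,\lambda))$ is spanned by $1,x_1,x_2,\dots$. Taking $f=1$ gives
\begin{equation}\label{quad}
x_ax_b\equiv-\lambda\,c_{a,b}(0)\,x_{a+b}.
\end{equation}

Let $n\ge2$, and put $\epsilon=(-1)^{n-1}$ and $N=\binom{n+1}2$. Then
\begin{gather*}
c_{1,1}(k)=2,\qquad c_{1,n}(0)=n+\epsilon,\qquad c_{1,n}(1)=N+\epsilon n,\\
c_{2,n}(0)=\epsilon(n+1)-N,\qquad c_{1,n+1}(0)=n+1-\epsilon.
\end{gather*}
Therefore
\begin{align*}
Q_{1,1}x_n&=x_1^2x_n+2\lambda\,x_2x_n+2n\,x_{n+2},\\
Q_{1,n}x_1&=x_1^2x_n+\lambda(n+\epsilon)\,x_1x_{n+1}+(N+\epsilon n)\,x_{n+2}.
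\end{align*}
Subtracting and using \eqref{quad}, we get $\kappa_nx_{n+2}\equiv0$, where
\begin{align*}
\kappa_n&=\lambda^2\big(2N-2\epsilon(n+1)+(n+\epsilon)(n+1-\epsilon)\big)+2n-N-\epsilon n\\
&=\begin{cases}
\frac{n-1}2\,\big(4(n+1)\lambda^2-n\big)& n\text{ odd},\\[3pt]
\frac n2\,\big(4(n+2)\lambda^2-n+5\big)& n\text{ even}.
\end{cases}
\end{align*}
Each of the last two brackets is an affine function of $n$. Neither is identically zero, as one sees by putting $n=-1$ and $n=-2$ respectively. So $\kappa_n$ vanishes for at most two $n\ge2$, and the quotient has dimension at most $6$.
\end{proof}

\subsection{A spanning set and a bound for characters}
In this subsection $V$ is any $\Z_{\ge0}$-graded vertex operator algebra.

\begin{lemma}\label{span}
Let $W$ be a $V$-module and $T$ a graded subspace with $W=T+C_1(W)$. Then $W$ equals
\[
S=\Span\{v_{-1}t\mid v\in V,\ t\in T\}.
\]
\end{lemma}

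\begin{proof}
For $0\neq w\in W_{[h]}$ let $\deg w=h-h_0\in\Z_{\ge0}$, where $h_0$ is the lowest weight of $W$ in $h+\Z$. A \emph{monomial} is an expression
\begin{equation}\label{mon}
u^1_{m_1}\cdots u^r_{m_r}w\qquad(r\ge0,\ m_i\in\Z)
\end{equation}
with $u^i\in V$ and $w\in W$ homogeneous. Its \emph{height} is $\wt u^1+\dots+\wt u^r+\deg w$. Let $E_p$ be the span of the monomials of height at most $p$. Then $E_{-1}=0$ and $\bigcup_pE_p=W$, so it suffices to show that $E_p\subset S+E_{p-1}$ for $p\ge0$. Consider a monomial \eqref{mon} of height $p$.

\emph{Step 1. If some $m_i\ge0$, the monomial lies in $E_{p-1}$.} We have $[u_m,v_n]=\sum_{j\ge0}\binom mj(u_jv)_{m+n-j}$ and $\wt u_jv<\wt u+\wt v$. So the modes may be permuted modulo $E_{p-1}$, and we may assume $m_r\ge0$. Then $u^r_{m_r}w$ is zero or has degree less than $\wt u^r+\deg w$. Taking it as the new last vector lowers the height.

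\emph{Step 2. We may assume $w\in T$.} Indeed, $w$ is the sum of a vector in $T$ and of vectors $v_{-1}w'$, all of the same weight as $w$, with $\wt v>0$. Since $\wt v+\deg w'=\deg w$, substituting $v_{-1}w'$ for $w$ gives a monomial of the same height whose last vector $w'$ has smaller degree. This process terminates.

\emph{Step 3.} It remains to treat the case where $w\in T$ and all $m_i<0$. Put $v=u^1_{m_1}\cdots u^r_{m_r}\vac$. Then $Y_W(v,z)$ is the normally ordered product of the fields $\partial^{(-m_i-1)}Y_W(u^i,z)$. Split each of these fields into its regular part, which involves the negative modes of $u^i$, and its singular part, which involves the nonnegative modes. The product of the regular parts has constant term $u^1_{m_1}\cdots u^r_{m_r}$. Every other term contains a nonnegative mode. Thus $v_{-1}w$ is the sum of \eqref{mon} and a finite linear combination of monomials of height $p$ to which Step 1 applies. Since $v_{-1}w\in S$, the monomial \eqref{mon} lies in $S+E_{p-1}$.
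\end{proof}

The subspace $C_1(W)$ is graded, so it has a graded complement $T$. The map $V\otimes T\to W$, $v\otimes t\mapsto v_{-1}t$, preserves weights and is onto by the lemma. This proves Nahm's inequality in the following form.

\begin{corollary}\label{char}
For every $V$-module $W$ and $0<q<1$,
\[
\chi_W(q)\le\chi_{W/C_1(W)}(q)\,\chi_V(q).
\]
\end{corollary}

\subsection{Quantum dimensions and finite length}
From now on $V=M(1)^+$. As in \cite{DJX}, the \emph{quantum dimension} of a module $L$ is
\[
\qdim L=\lim_{q\to1^-}\chi_L(q)/\chi_V(q).
\]

\begin{lemma}\label{qdim}
We have $\qdim M(1)^\pm=1$, $\qdim M(1,\lambda)=2$ and $\qdim M(1)(\theta)^\pm=\infty$.
\end{lemma}

\begin{proof}
Let $P(q)=\prod_{n\ge1}(1-q^n)^{-1}$. It is finite for $0<q<1$ and tends to $\infty$ as $q\to1^-$. Counting even and odd monomials gives
\begin{align*}
\chi_{M(1,\lambda)}(q)&=q^{\operatorname{Re}\lambda^2/2}P(q),\\
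\chi_{M(1)^\pm}(q)&=\tfrac12\Big(P(q)\pm\prod_{n\ge1}(1+q^n)^{-1}\Big),\\
\chi_{M(1)(\theta)^\pm}(q)&=\tfrac12q^{1/16}\Big(\prod_{n\ge1}(1-q^{n-1/2})^{-1}\pm\prod_{n\ge1}(1+q^{n-1/2})^{-1}\Big).
\end{align*}
The two products following the signs $\pm$ lie between $0$ and $1$. So $\chi_{M(1)^\pm}/P\to\frac12$, which gives the first two values. For the third, every factor of
\[
\prod_{n\ge1}\frac{1-q^n}{1-q^{n-1/2}}
\]
is greater than $1$, and the $n$th factor tends to $\frac{2n}{2n-1}$. Since $\prod_n\frac{2n}{2n-1}=\infty$, the product tends to $\infty$.
\end{proof}

\begin{theorem}\label{length}
A $C_1$-cofinite $M(1)^+$-module $W$ has finite length. Its composition factors $L_1,\dots,L_\ell$ are of untwisted type and satisfy
\begin{equation}\label{bound}
\qdim L_1+\dots+\qdim L_\ell\le\dim W/C_1(W).
\end{equation}
\end{theorem}

\begin{proof}
Take any chain of submodules $0=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_\ell=W$. Each $W_i/W_{i-1}$ has an irreducible subquotient $L_i$, because a nonzero cyclic module has a maximal proper submodule by Zorn's lemma. By Corollary \ref{char},
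\[
\chi_{L_1}(q)+\dots+\chi_{L_\ell}(q)\le\chi_W(q)\le\chi_{W/C_1(W)}(q)\,\chi_V(q).
\]
Dividing by $\chi_V(q)$ and letting $q\to1^-$ gives \eqref{bound} for these $L_i$. By Theorem \ref{DN} and Lemma \ref{qdim}, no $L_i$ is of twisted type, and $\ell\le\dim W/C_1(W)$. So there is a chain of maximal length. It is a composition series, and for it $L_i=W_i/W_{i-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
One implication is Theorem \ref{length}. For the other, an exact sequence $0\to W_1\to W\to W_2\to0$ gives an exact sequence
\[
W_1/C_1(W_1)\to W/C_1(W)\to W_2/C_1(W_2)\to0.
\]
Now apply Theorem \ref{fock} and induction on the length.
\end{proof}

\section{The tensor structure of $\cC_1(M(1)^+)$}

\subsection{Existence of the tensor category}
Write $\cC=\cC_1(M(1)^+)$.

\begin{proof}[Proof of Theorem \ref{main}(2)]
By part (1) and Lemma \ref{qdim}, $\cC$ consists of the finite length modules whose composition factors have finite quantum dimension. So it is closed under submodules and quotients. Taking contragredients is exact and preserves irreducibility and characters, so $\cC$ is closed under contragredients as well. Hence Theorem \ref{exist} applies.
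\end{proof}

Note also that $V'\cong V$, since $V$ is the only irreducible module of lowest weight $0$.

\subsection{Fusion products}
Put $J=M(1)^-$ and $A=M(1)=V\oplus J$. Then $A$ lies in $\cC$, and we use the notation of Theorem \ref{ext}. We write $\cF_\lambda$ for $M(1,\lambda)$ regarded as an $A$-module. The $\cF_\lambda$ are pairwise non-isomorphic simple local objects of $\cC_A$, with $\cF_0=A$, and they obey the usual Heisenberg fusion rule
\begin{equation}\label{heis}
\cF_\lambda\boxtimes_A\cF_\mu\cong\cF_{\lambda+\mu}.
\end{equation}
Indeed, the left side is spanned by the coefficients of an intertwining operator, so $\alpha(0)$ acts on it as the scalar $\lambda+\mu$. It is therefore a direct sum of copies of $\cF_{\lambda+\mu}$ \cite[Theorem 1.7.3]{FLM}. There is exactly one copy, because the intertwining operators of type $\binom{\cF_{\lambda+\mu}}{\cF_\lambda\ \cF_\mu}$ are the multiples of the standard exponential one.

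The next fact is known for general orbifolds \cite{M1}. We include a proof, which is the usual argument that a surjective Morita context is bijective.

\begin{proposition}\label{current}
$J\boxtimes J\cong V$.
\end{proposition}

\begin{proof}
The multiplication of $A$ restricts to a map $m:J\boxtimes J\to V$. It is onto because $\alpha(1)\alpha(-1)\vac=\vac$. Associativity of $A$ says that $m\boxtimes\id_J=\id_J\boxtimes m$ on $J^{\boxtimes3}$. Using this twice, we get $m\boxtimes\id_{J\boxtimes J}=\id_{J\boxtimes J}\boxtimes m$ on $J^{\boxtimes4}$. If $k:K\to J\boxtimes J$ is the kernel of $m$, then
\[
k\circ(\id_K\boxtimes m)=(\id_{J\boxtimes J}\boxtimes m)\circ(k\boxtimes\id_{J\boxtimes J})=(m\circ k)\boxtimes\id_{J\boxtimes J}=0.
\]
The map $\id_K\boxtimes m$ is onto by right exactness, so $k=0$.
\end{proof}

\begin{proposition}\label{induce}
For $\lambda\in\C^\times$, we have $J\boxtimes M(1,\lambda)\cong M(1,\lambda)$ and $F(M(1,\lambda))\cong\cF_\lambda\oplus\cF_{-\lambda}$.
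\end{proposition}

\begin{proof}
By Proposition \ref{current}, $J\boxtimes-$ is an autoequivalence of $\cC$, so $J\boxtimes M(1,\lambda)$ is simple. The action of $J\subset A$ on $\cF_\lambda$ is a nonzero map from this module to $M(1,\lambda)$, hence an isomorphism. In particular, $F(M(1,\lambda))$ has length $2$ in $\cC$. By adjunction it has nonzero maps to both $\cF_\lambda$ and $\cF_{-\lambda}$. These are non-isomorphic simple objects, so it maps onto their direct sum. This map is an isomorphism by comparison of lengths.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Only the last formula remains. Let $Z=M(1,\lambda)\boxtimes M(1,\mu)$. By Proposition \ref{induce}, $J\boxtimes Z\cong Z$, so $F(Z)$ restricts to $Z\oplus Z$. On the other hand, $F$ is monoidal, so Proposition \ref{induce} and \eqref{heis} give
\[
F(Z)\cong\cF_{\lambda+\mu}\oplus\cF_{-\lambda-\mu}\oplus\cF_{\lambda-\mu}\oplus\cF_{-\lambda+\mu}.
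\]
This restricts to two copies of the semisimple module $M(1,\lambda+\mu)\oplus M(1,\lambda-\mu)$. Hence $Z$ is semisimple, and the formula follows by comparing multiplicities.
\end{proof}

\subsection{Rigidity}

\begin{proposition}\label{rigid}
For $\lambda\in\C^\times$, the object $X=M(1,\lambda)$ is rigid and self-dual.
\end{proposition}

\begin{proof}
Since $X\boxtimes X\cong M(1,2\lambda)\oplus V\oplus J$, there are nonzero maps $i$ and $e$ with
\[
\Hom(V,X\boxtimes X)=\C i,\qquad\Hom(X\boxtimes X,V)=\C e.
\]
As $X$ is simple, the endomorphisms
\[
z_1=(\id_X\boxtimes e)\circ(i\boxtimes\id_X),\qquad z_2=(e\boxtimes\id_X)\circ(\id_X\boxtimes i)
\]
are scalars. They are equal, because
\[
e\circ(\id_X\boxtimes z_1)=(e\boxtimes e)\circ(\id_X\boxtimes i\boxtimes\id_X)=e\circ(z_2\boxtimes\id_X).
\]
It suffices to show $z_1\neq0$, for then $e$ and $z_1^{-1}i$ are an evaluation and a coevaluation.

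We apply $F$, which is faithful since $V$ is a direct summand of $A$. By Proposition \ref{induce} and \eqref{heis}, $F(X)\boxtimes_AF(X)$ has four simple summands. Those isomorphic to $F(V)=A$ are $\cF_{\lambda}\boxtimes_A\cF_{-\lambda}$ and $\cF_{-\lambda}\boxtimes_A\cF_{\lambda}$. So the only possible components of $F(i)$ and $F(e)$ are
\[
i_\pm:A\to\cF_{\pm\lambda}\boxtimes_A\cF_{\mp\lambda},\qquad e_\pm:\cF_{\pm\lambda}\boxtimes_A\cF_{\mp\lambda}\to A.
\]
By faithfulness, at least one of $i_\pm$ and at least one of $e_\pm$ is nonzero. Composition with the braiding $c_{X,X}$ multiplies each of $i$ and $e$ by a nonzero scalar. Moreover $F(c_{X,X})$ is the braiding of the local module $F(X)$ with itself, which interchanges the two summands above. Hence all four maps $i_\pm$, $e_\pm$ are nonzero, and so they are isomorphisms.

Since $F(e)$ vanishes on $\cF_\lambda\boxtimes_A\cF_\lambda$, the restriction of $F(z_1)$ to $\cF_\lambda$ is the composite
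\[
\cF_\lambda\xrightarrow{\ i_+\boxtimes_A\id\ }\cF_\lambda\boxtimes_A\cF_{-\lambda}\boxtimes_A\cF_\lambda\xrightarrow{\ \id\boxtimes_Ae_-\ }\cF_\lambda .
\]
Both arrows are isomorphisms, so $z_1\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
The simple objects $V$ and $J$ are invertible, hence rigid. The others are rigid by Proposition \ref{rigid}. The remaining hypotheses of Theorem \ref{simpletoall} were checked in Section \ref{cofinite} and at the beginning of this section.
\end{proof}

\begin{remark}
The proof extends to the orbifold $M_{\mathfrak h}(1)^+$ of any rank $d$, with the classification of \cite{DN2} in place of Theorem \ref{DN}. A Fock module of rank $d$ is a tensor product of $d$ Fock modules of rank one. By Theorem \ref{fock} it is therefore $C_1$-cofinite already over the subalgebra $(M(1)^+)^{\otimes d}$. In Lemma \ref{qdim} every infinite product is raised to the power $d$, so the quantum dimensions are again $1$, $2$ and $\infty$. The vacuum module is self-contragredient because it is determined among the irreducible modules by its character. The remaining arguments do not involve the rank.
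\end{remark}

\end{document}
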